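\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\newcommand{\CM}{\mathbb{M}_{\mathbb{C}}^2(c)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spinc}{\mathrm{Spin^c}}
\newcommand{\Chi}{\mathfrak{X}}
\newcommand{\ov}{\overline}
\newcommand{\nh}{\widehat{\nabla}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{A Short Proof of the Spin$^c$ Characterization of Surfaces in $\Ekt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

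\begin{abstract}
\noindent Nakad and Roth characterized the surfaces of the homogeneous $3$-manifolds $\Ekt$ by means of a $\spinc$ spinor field. We prove their theorem directly, using neither the Gauss and Codazzi equations nor Daniel's existence theorem. For a suitable connection with torsion, the spinorial conditions are the Maurer-Cartan equation of the isometry group. The Lawson type correspondence follows, and the same method gives their characterization of real hypersurfaces of the complex projective and hyperbolic planes.
\end{abstract}

\section{Introduction}

A theorem of Friedrich \cite{Fr} states that a simply connected oriented Riemannian surface $(M^2,g)$ admits an isometric immersion into $\R^3$ with mean curvature $H$ exactly when the Dirac equation $D\varphi=H\varphi$ has a non-trivial solution of constant norm. Morel \cite{Mo} obtained analogous statements for $\mathbb{S}^3$ and $\mathbb{H}^3$. Roth \cite{Ro} then treated the homogeneous manifolds $\Ekt$ with $4$-dimensional isometry group. In that case the spinor comes with further equations, which involve the tangential part $T$ and the normal part $f$ of the vertical vector field $\xi$.

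These further equations disappear when $\spinc$ structures are used. This was shown by Habib and Nakad \cite{HN} for $\mathbb{S}^2\times\R$, and by Nakad and Roth \cite[Theorem 1]{NR} for every $\Ekt$. The immersions with shape operator $E$ are characterized by a spinor field such that
\begin{equation}\label{killing}
\nabla_X\varphi=-\frac12\,EX\bullet\varphi+i\frac{\tau}{2}\,X\bullet\ov\varphi,
\end{equation}
or by a spinor field of constant norm such that
\begin{equation}\label{dirac}
D\varphi=H\varphi-i\tau\ov\varphi.
\end{equation}
In both cases the curvature $i\Omega$ of the auxiliary line bundle is prescribed: in a direct orthonormal frame $\{t_1,t_2\}$,
\begin{equation}\label{aux}
\Omega(t_1,t_2)=-(\kappa-4\tau^2)\,\frac{\la\varphi,\ov\varphi\ra}{|\varphi|^2}.
\end{equation}
The proof in \cite{NR} constructs a Killing spinor on $\Ekt$ and restricts it, using the Schr\"odinger-Lichnerowicz formula and the Ricci identity. For the converse, it derives four compatibility equations from \eqref{killing} and applies Daniel's existence theorem \cite{Da}. Later, Bayard, Roth and Zavala Jim\'enez \cite{BRZ} recovered the results of \cite{Ro} and \cite{Da} from a representation formula in metric Lie groups, in which the equations for $T$ and $f$ remain hypotheses.

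The purpose of this note is to give a shorter proof of the theorem of Nakad and Roth (see Theorem \ref{main}). On $\Ekt$, the connection $\ov\nabla_XY-\tau X\times Y$ makes $\xi$ parallel, and its torsion and its curvature each consist of a single term. For the corresponding connection on $TM\oplus\R$, we show that
\begin{itemize}
\item Equation \eqref{killing} provides the parallel vector $\xi$,
\item the symmetry of $E$ gives the right torsion,
\item Equation \eqref{aux} gives the right curvature.
\end{itemize}
These three facts are the Maurer-Cartan equation of the isometry group, and the only existence result we quote is Cartan's classical theorem on maps into a Lie group. We need no ambient spinor and no second derivative of $\varphi$. We do not separate the case $\tau=0$, and we never divide by $f$ or by $|\varphi^\pm|$. The proof is complete at the end of Section \ref{secmain}. After it, we deduce Daniel's correspondence (Theorem \ref{sister}) and apply the method to the second characterization of \cite{NR}, which concerns complex space forms (Theorem \ref{complex}).

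The theorems are not new, and neither are the tools taken separately. The connection above is the naturally reductive connection of $\Ekt$ \cite{TV}, which in the Sasakian case is the characteristic connection of Friedrich and Ivanov \cite{FI}. Lemma \ref{parallel} is a version of the known link between $\spinc$ spinors and almost contact structures (see \cite{Mor,CGS}). Proposition \ref{cartan} is a form of a theorem of Eschenburg and Tribuzy \cite{ET} (see also \cite{PT}), and we include its proof. The expansion used in Lemma \ref{lemdirac} is the one used in \cite{NR} in dimension $3$. What we add is the observation that, for this connection, the spinorial conditions can be integrated as they stand.

\section{Preliminaries}

We first fix the conventions on spinors, which agree with those of \cite{NR}, and recall how structure equations are integrated. We then describe the ambient spaces. All manifolds are connected.

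\subsection{Spin$^c$ structures in dimensions $2$ and $3$}

{\bf Spinor bundles:} Let $W$ be an oriented Euclidean vector bundle of rank $3$, with cross product $\times$. A \emph{spinor bundle} for $W$ is a Hermitian bundle $\Sigma$ of rank $2$ on which $W$ acts by skew-Hermitian endomorphisms, with
\begin{equation}\label{clifford}
u\cdot v\cdot\varphi=-\la u,v\ra\varphi+(u\times v)\cdot\varphi.
\end{equation}
A unitary connection on $\Sigma$ is \emph{compatible} with a metric connection on $W$ if this action obeys the Leibniz rule. The \emph{auxiliary bundle} is $L=\Lambda^2\Sigma$, and its curvature is written $i\Omega$. We use two consequences of \eqref{clifford}.
\begin{itemize}
\item[(A)] If $|\varphi|=1$, then $v\mapsto v\cdot\varphi$ is an isometry from $W$ onto the orthogonal complement of $\varphi$ for $\re\la.,.\ra$. In particular, there is a unique $\xi\in W$ with $\xi\cdot\varphi=-i\varphi$, and $|\xi|=1$.
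\item[(B)] Let $B$ be a $W$-valued $1$-form. Adding $B(X)\times$ to the connection of $W$ and $\frac12B(X)\cdot$ to that of $\Sigma$ preserves compatibility and does not change $\Omega$. Indeed, $[u\cdot,v\cdot]=2(u\times v)\cdot$, and so $W$ acts by trace-free endomorphisms.
\end{itemize}

\noindent{\bf Spin$^c$ structures:} We use the standard description of a $\spinc$ structure, with a connection on its auxiliary bundle, by its Clifford module (see \cite{Fr2}). On an oriented Riemannian $3$-manifold $M$, it is a spinor bundle for $TM$ with a connection $\nabla$ compatible with the Levi-Civita connection.

On an oriented surface $M$, it is the same object for the bundle
$$V=TM\oplus\R\nu,$$
where $\nu$ is a formal unit normal, $\nabla\nu=0$, and $\{t_1,t_2,\nu\}$ is direct. The Clifford multiplication of $M$ is then $X\bullet\varphi=X\cdot\nu\cdot\varphi$. Put $JX=\nu\times X$ and $\ov\varphi=\varphi^+-\varphi^-=i\,t_1\bullet t_2\bullet\varphi$. By \eqref{clifford},
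\begin{equation}\label{dictionary}
\nu\cdot\varphi=t_1\bullet t_2\bullet\varphi=-i\ov\varphi,\qquad X\cdot\varphi=JX\bullet\varphi=iX\bullet\ov\varphi,
\end{equation}
and conversely these formulas define the action of $V$ from $\bullet$. The Dirac operator is $D=\sum_jt_j\bullet\nabla_{t_j}$. The energy-momentum tensor $\ell^\varphi$ is the symmetric endomorphism given by $g(\ell^\varphi X,X)=\re\la X\bullet\nabla_X\varphi,\varphi\ra/|\varphi|^2$.

\begin{lem}\label{parallel}
Let $\nh$ be a metric connection on $W$ with curvature $\Rh$, let $\xi$ be a unit section of $W$, and let $\Omega$ be a real $2$-form. The following are equivalent:
\begin{itemize}
\item[(a)] There is a spinor bundle for $W$, with a compatible connection of auxiliary curvature $i\Omega$, carrying a parallel unit spinor $\varphi$ with $\xi\cdot\varphi=-i\varphi$.
\item[(b)] $\nh\xi=0$ and $\Rh(X,Y)v=\Omega(X,Y)\,\xi\times v$.
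\end{itemize}
\end{lem}

\pf Assume (a). Differentiating $\xi\cdot\varphi=-i\varphi$ gives $\nh\xi=0$. For $v\perp\xi$, the spinor $v\cdot\varphi$ is orthogonal to $\varphi$ and $i\varphi$ by (A), and
$$(\xi\times v)\cdot\varphi=-v\cdot\xi\cdot\varphi=i\,v\cdot\varphi.$$
Hence $v\mapsto\varphi\wedge(v\cdot\varphi)$ is a parallel isomorphism from $\xi^\perp$ to $L$ which turns $\xi\times$ into $i$. Comparing curvatures, we get (b).

Assume (b). Let $\Sigma=\R\oplus W$ be the bundle of quaternions with imaginary part $W$, with the connection $d\oplus\nh$. Let $W$ act by left multiplication, and let $i$ act as right multiplication by $-\xi$. This complex structure is orthogonal and parallel, and it commutes with the action of $W$. The spinor $\varphi=1$ is parallel and $\xi\cdot\varphi=\xi=-i\varphi$. By the first part, the auxiliary curvature is $i\Omega$. \fin

\subsection{Maps into homogeneous spaces}

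Cartan's theorem \cite[Chapter 3]{Sh} reads as follows. Let $G$ be a Lie group and let $\mu$ be a $\mathfrak g$-valued $1$-form on a simply connected manifold, with $d\mu+\frac12[\mu,\mu]=0$. Then $\mu$ is the pull-back of the left Maurer-Cartan form by a map into $G$. On a connected domain, such a map is unique up to left translation.

Let $N$ be a Riemannian manifold and $P$ a principal bundle of orthonormal frames of $N$, called \emph{adapted}, with group $K$. Let $\nabla^N$ be a connection on $P$. Suppose that a Lie group $G$ of isometries preserves $\nabla^N$ and acts simply transitively on $P$. The torsion $\cT$ and the curvature $\cR$ of $\nabla^N$ then have the same components in all adapted frames. So they make sense on any vector bundle of rank $\dim N$ with a $K$-structure.

\begin{prop}\label{cartan}
Let $M$ be simply connected, and let $V\supset TM$ be a vector bundle of rank $\dim N$ with a $K$-structure and a connection $\nh$ preserving it. Assume that, for all $X,Y\in\Gamma(TM)$,
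$$\nh_XY-\nh_YX-[X,Y]=\cT(X,Y)\qquad\text{and}\qquad\Rh(X,Y)=\cR(X,Y).$$
Then there are a map $F:M\to N$ and an isomorphism $\Phi:V\to F^*TN$ which extends $dF$ and preserves adapted frames and connections.
\end{prop}

\pf The canonical form $\vartheta$ and the connection form $\omega$ make up a $G$-invariant coframe of $P\simeq G$. They are therefore the components of the Maurer-Cartan form, and the Maurer-Cartan equation is the pair of structure equations
$$d\vartheta+\omega\wedge\vartheta=\cT,\qquad d\omega+\omega\wedge\omega=\cR,$$
whose right-hand sides are quadratic in $\vartheta$ with constant coefficients.

Take an adapted frame $e$ of $V$ over a ball $U\subset M$. Let $\vartheta_e(X)$ be the components of $X$ in $e$, and let $\omega_e$ be the connection matrix of $\nh$. The hypotheses say that $(\vartheta_e,\omega_e)$ satisfies the same two equations. Thus there is a map $\widetilde F:U\to P$, unique up to $G$, with $\widetilde F^*\vartheta=\vartheta_e$ and $\widetilde F^*\omega=\omega_e$. Let $F$ be its projection to $N$ and define $\Phi$ by $\Phi(e)=\widetilde F$. The two equalities mean precisely that $\Phi$ extends $dF$ and is parallel.

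So solutions $(F,\Phi)$ exist locally, and two solutions on a connected open set differ by a unique element of $G$. Their germs form a covering of $M$, which has a section because $M$ is simply connected. \fin

\subsection{Basic facts about $\Ekt$}

Let $\kappa\neq4\tau^2$. The oriented manifold $\Ekt$ is a Riemannian submersion over the simply connected surface of constant curvature $\kappa$. Its unit vertical field satisfies $\ov\nabla_X\xi=\tau X\times\xi$, where $\ov\nabla$ is the Levi-Civita connection. The identity component $G$ of its isometry group has dimension $4$ and preserves $\xi$ (see \cite{Sc,Da}). We call a direct orthonormal frame adapted if its third vector is $\xi$. These frames form a connected $4$-manifold on which $G$ acts freely, hence simply transitively.

\begin{lem}\label{ambient}
The $G$-invariant metric connection $\nabla^\tau_XY=\ov\nabla_XY-\tau X\times Y$ makes $\xi$ parallel. Its torsion and curvature are
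$$\cT(X,Y)=-2\tau\,X\times Y,\qquad \cR(X,Y)v=-(\kappa-4\tau^2)\la X\times Y,\xi\ra\,\xi\times v.$$
\end{lem}

\pf Only the curvature needs a computation. Let $\{e_1,e_2,\xi\}$ be an adapted frame lifting a local frame of the base, with dual coframe $\{\theta^1,\theta^2,\theta^3\}$. Write $\nabla^\tau e_1=\alpha\,e_2$, so that $\cR(X,Y)v=d\alpha(X,Y)\,\xi\times v$. The formula for $\cT$ reads
$$d\theta^1=(\alpha+2\tau\theta^3)\wedge\theta^2,\qquad d\theta^2=-(\alpha+2\tau\theta^3)\wedge\theta^1,\qquad d\theta^3=-2\tau\,\theta^1\wedge\theta^2.$$
The first two equations determine $\alpha+2\tau\theta^3$, which is therefore the pull-back of the Levi-Civita form of the base. Its differential is then $-\kappa\,\theta^1\wedge\theta^2$, and the third equation gives $d\alpha=-(\kappa-4\tau^2)\,\theta^1\wedge\theta^2$. \fin

\subsection{Basic facts about $\CM$}

These facts are used only in Section \ref{seccomplex}. Let $\CM$ be the complete simply connected K\"ahler surface of constant holomorphic sectional curvature $4c\neq0$, with complex structure $J$. Its holomorphic isometries act simply transitively on unitary frames. For the Levi-Civita connection, $\cT=0$ and
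\begin{equation}\label{curvCM}
\begin{split}
\cR(X,Y)Z=c\big(&\la Y,Z\ra X-\la X,Z\ra Y+\la JY,Z\ra JX\\
&-\la JX,Z\ra JY-2\la JX,Y\ra JZ\big).
\end{split}
\end{equation}

\section{Isometric immersions into $\Ekt$ via spinors}

In this section, $(M^2,g)$ is an oriented surface. The unit normal $\nu$ of an immersion is chosen so that $\{t_1,t_2,\nu\}$ is direct, and the shape operator is $-\ov\nabla\nu$.

\subsection{Special spinor fields on surfaces}

A symmetric endomorphism $E$ of $TM$ defines a metric connection on $V=TM\oplus\R\nu$ through the Gauss and Weingarten formulas
\begin{equation}\label{GW}
\nabla^E_XY=\nabla_XY+g(EX,Y)\nu,\qquad\nabla^E_X\nu=-EX.
\end{equation}
In other words, $\nabla^E_Xv=\nabla_Xv-JEX\times v$. Following Lemma \ref{ambient}, we set
$$\nh_Xv=\nabla^E_Xv-\tau X\times v.$$
Since $E$ is symmetric,
\begin{equation}\label{torsion}
\nh_XY-\nh_YX-[X,Y]=-2\tau\,X\times Y.
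\end{equation}

\begin{lem}\label{key}
Let $\xi=T+f\nu$ be a unit section of $V$. There is a $\spinc$ structure on $M$ with a unit spinor $\varphi$ satisfying \eqref{killing}, \eqref{aux} and $\xi\cdot\varphi=-i\varphi$ if and only if
\begin{equation}\label{structure}
\nh\xi=0\qquad\text{and}\qquad\Rh(X,Y)v=-(\kappa-4\tau^2)\la X\times Y,\xi\ra\,\xi\times v.
\end{equation}
In this case, $f=\la\varphi,\ov\varphi\ra$ and $g(T,X)=\re\la iJX\bullet\varphi,\varphi\ra$.
\end{lem}

\pf By (B), the $\spinc$ structures on $M$ correspond to the spinor bundles for $V$ with a connection compatible with $\nh$, and $\Omega$ is the same on both sides. By \eqref{dictionary}, the correspondence is
\begin{equation}\label{hat}
\nh_X\varphi=\nabla_X\varphi-\frac12(JEX+\tau X)\cdot\varphi=\nabla_X\varphi+\frac12EX\bullet\varphi-i\frac\tau2X\bullet\ov\varphi.
\end{equation}
So \eqref{killing} says that $\nh\varphi=0$. If $\xi\cdot\varphi=-i\varphi$, then (A) gives $\la\xi,v\ra=\re\la i\,v\cdot\varphi,\varphi\ra$ for all $v\in V$. With \eqref{dictionary}, this gives the formulas for $f$ and $T$. Since $t_1\times t_2=\nu$, Equation \eqref{aux} becomes $\Omega(X,Y)=-(\kappa-4\tau^2)\la X\times Y,\xi\ra$. Now apply Lemma \ref{parallel}. \fin

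\begin{lem}\label{lemdirac}
A unit spinor $\varphi$ satisfies \eqref{dirac} if and only if it satisfies \eqref{killing} for some symmetric $E$ of trace $2H$. In this case, $E=2\ell^\varphi$.
\end{lem}

\pf By (A), the spinors $\varphi$, $t_1\bullet\varphi$, $t_2\bullet\varphi$, $t_1\bullet t_2\bullet\varphi$ form a real orthonormal frame. Both $\nabla_X\varphi$ and $iX\bullet\ov\varphi=JX\bullet\varphi$ are orthogonal to the first of them. Hence there are a unique endomorphism $A$ and a unique $1$-form $\beta$ such that
$$\nabla_X\varphi=-\frac12AX\bullet\varphi+i\frac\tau2X\bullet\ov\varphi+\beta(X)\,t_1\bullet t_2\bullet\varphi.$$
With $a_{jk}=g(At_j,t_k)$, we obtain
$$D\varphi+i\tau\ov\varphi=\frac{\tr A}2\,\varphi+\beta(t_2)\,t_1\bullet\varphi-\beta(t_1)\,t_2\bullet\varphi-\frac{a_{12}-a_{21}}2\,t_1\bullet t_2\bullet\varphi.$$
This equals $H\varphi$ exactly when $\beta=0$ and $A$ is symmetric of trace $2H$. Finally, \eqref{killing} gives $\re\la X\bullet\nabla_X\varphi,\varphi\ra=\frac12g(EX,X)$. \fin

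\subsection{Spinorial characterization of surfaces of $\Ekt$}\label{secmain}

We can now prove the main theorem.

\begin{thm}[Nakad and Roth \cite{NR}]\label{main}
Let $\kappa-4\tau^2\neq0$, let $(M^2,g)$ be a simply connected oriented Riemannian surface, and let $H$ be a function on $M$. The following are equivalent:
\begin{enumerate}
\item $M$ has an isometric immersion $F$ into $\Ekt$ whose shape operator $E$ has trace $2H$.
\item Some $\spinc$ structure on $M$ carries a non-trivial spinor $\varphi$ satisfying \eqref{killing} and \eqref{aux}, where $E$ is symmetric of trace $2H$.
\item Some $\spinc$ structure on $M$ carries a non-trivial spinor $\varphi$ of constant norm satisfying \eqref{dirac} and \eqref{aux}.
\end{enumerate}
Statements 1 and 2 are equivalent for each prescribed $E$. The spinors of Statements 2 and 3 are the same, and $E=2\ell^\varphi$. Along the immersion, the vertical field is $\xi=dF(T)+f\nu$, with
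$$f=\frac{\la\varphi,\ov\varphi\ra}{|\varphi|^2}\qquad\text{and}\qquad g(T,X)=\frac{\re\la iJX\bullet\varphi,\varphi\ra}{|\varphi|^2}.$$
\end{thm}

\pf A solution of \eqref{killing} is parallel for the unitary connection \eqref{hat}, so it has constant norm. We may therefore take $|\varphi|=1$ throughout, and $2\Leftrightarrow3$ is Lemma \ref{lemdirac}.

$1\Rightarrow2$. The differential $dF$ and the unit normal identify $V$ with $F^*T\Ekt$. By \eqref{GW}, $\nabla^E$ is the pull-back of $\ov\nabla$, and so $\nh$ is the pull-back of $\nabla^\tau$. By Lemma \ref{ambient}, the vertical field satisfies \eqref{structure}. Lemma \ref{key} then provides the spinor.

$2\Rightarrow1$. Define the unit section $\xi$ of $V$ by $\xi\cdot\varphi=-i\varphi$. By Lemma \ref{key}, it satisfies \eqref{structure}. By \eqref{torsion}, \eqref{structure} and Lemma \ref{ambient}, Proposition \ref{cartan} applies to $(V,\nh)$ and $(\Ekt,\nabla^\tau)$. We get a map $F$ and an oriented isometry $\Phi:V\to F^*T\Ekt$ which extends $dF$, sends $\xi$ to the vertical field and sends $\nh$ to $\nabla^\tau$. Thus $F$ is an isometric immersion with unit normal $\Phi(\nu)$. Since $\Phi$ preserves cross products, it sends $\nabla^E$ to $\ov\nabla$. By \eqref{GW}, the shape operator is $E$. The formulas for $f$ and $T$ are those of Lemma \ref{key}. \fin

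\begin{rem}\label{reading}
In \cite{NR}, the tensor $E$ is introduced before the three statements, although it does not occur in the third. The proof there recovers $E$ from $\varphi$, as we do, and $E$ cannot be chosen independently of $\varphi$. For instance, a slice of $\mathbb S^2\times\R$ satisfies Statement 3 with $H=0$. But the Gauss equation forces $\det E\geq0$ for any isometric immersion of this sphere into $\mathbb S^2\times\R$, which excludes every non-zero trace-free $E$.
\end{rem}

\subsection{Application: the Lawson type correspondence}

Nakad and Roth deduced Daniel's correspondence from Theorem \ref{main}. Their argument is now independent of the existence theorem of \cite{Da}, and we recall it in our notation.

\begin{thm}[Daniel \cite{Da}]\label{sister}
Suppose that $\kappa_1-4\tau_1^2=\kappa_2-4\tau_2^2\neq0$ and $\tau_2+iH_2=e^{i\theta}(\tau_1+iH_1)$, all of $\kappa_j,\tau_j,H_j,\theta$ being real constants. Let $M$ be a simply connected oriented surface isometrically immersed into $\mathbb E(\kappa_1,\tau_1)$, with mean curvature $H_1$ and data $(E_1,T_1,f)$. Then $M$ has an isometric immersion into $\mathbb E(\kappa_2,\tau_2)$ with mean curvature $H_2$ and data $(E_2,e^{\theta J}T_1,f)$, where $E_2=H_2\,\mathrm{Id}+e^{\theta J}(E_1-H_1\,\mathrm{Id})$.
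\end{thm}

\pf The tensor $E_2$ is symmetric of trace $2H_2$, and
$$JE_2+\tau_2\,\mathrm{Id}=e^{\theta J}(JE_1+\tau_1\,\mathrm{Id}).$$
The endomorphism $q=\cos\frac\theta2+\sin\frac\theta2\,\nu\cdot$ of $\Sigma$ is unitary and $\nabla$-parallel. It commutes with $\nu\cdot$, and $q(X\cdot\varphi)=(e^{\theta J}X)\cdot q\varphi$. Let $\varphi_1$ be the spinor of the first immersion. By \eqref{hat}, the spinor $q\varphi_1$ solves \eqref{killing} for $(E_2,\tau_2)$. Its vector $\xi$ is $e^{\theta J}T_1+f\nu$, so \eqref{aux} still holds and Theorem \ref{main} applies. \fin

\section{Isometric immersions into $\CM$ via spinors}\label{seccomplex}

Let $(M^3,g)$ carry an almost contact metric structure $(\Chi,\xi,\eta)$. We orient $M$ by the frames $\{e_1,e_2=\Chi e_1,e_3=\xi\}$, so that $\Chi X=\xi\times X$, and we write $\bullet$ for its Clifford multiplication. For a symmetric $E$, the spinorial conditions of \cite{NR} are
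\begin{equation}\label{killingCM}
\nabla_X\varphi=-\frac12EX\bullet\varphi,
\end{equation}
\begin{equation}\label{auxCM}
\xi\bullet\varphi=-i\varphi,\qquad\Omega(X,Y)=-6c\,g(\Chi X,Y).
\end{equation}

\subsection{Special spinor fields on $3$-manifolds}

We equip $V=TM\oplus\R\nu$ with the connection \eqref{GW}, of curvature $R^E$, and with the complex structure $JX=\Chi X+\eta(X)\nu$, $J\nu=-\xi$. With $\cR$ as in \eqref{curvCM}, put
$$\Delta(X,Y)=R^E(X,Y)-\cR(X,Y)\in\mathfrak{so}(V).$$
The Gauss equation for $\CM$ is $\la\Delta(X,Y)Z,Z'\ra=0$ for tangent $Z,Z'$, and the Codazzi equation is $\Delta(X,Y)\nu=0$. A single skew-symmetric tensor is used in the same way for Euclidean hypersurfaces by Forster and Lawn \cite{FL}.

Regard $V$ as a bundle of quaternions with unit $\nu$, and let $l_Y$ and $r_Y$ be left and right multiplication by $Y\in TM$. Then $\mathfrak{so}(V)$ is the orthogonal sum of the left and the right multiplications. These two families commute, and
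$$[r_Y,r_Z]=-2r_{Y\times Z},\qquad J=-r_\xi,\qquad\nabla^E_X=\nabla_X-\frac12(l_{EX}+r_{EX}).$$

\begin{lem}\label{keyCM}
Some $\spinc$ structure on $M$ carries a non-trivial solution of \eqref{killingCM} and \eqref{auxCM} if and only if $\nabla^EJ=0$ and every $\Delta(X,Y)$ is a left multiplication.
\end{lem}

\pf Put $\nh_XY=\nabla_XY+EX\times Y$ on $TM$. By (B) and Lemma \ref{parallel}, the spinor exists exactly when $\nh\xi=0$ and $\Rh(X,Y)Z=-6c\,g(\Chi X,Y)\,\xi\times Z$.

The formulas above give $\nabla^E_Xr_Y=r_{\nh_XY}$. So the first condition means $\nabla^EJ=0$. Moreover, if $R^E(X,Y)=l_a+r_b$, then $\Rh(X,Y)Z=-2b\times Z$. So the second condition means $r_b=-3c\,g(\Chi X,Y)J$.

It remains to see that this is also the right component of $\cR(X,Y)$. That component is a multiple of $J$, because $\cR(X,Y)$ commutes with $J$. By \eqref{curvCM}, in an orthonormal frame $\{v_k\}$ of $V$, its coefficient is
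$$\frac14\sum_{k=1}^4\la\cR(X,Y)v_k,Jv_k\ra=\frac c4(-1-1-1-1-8)\la JX,Y\ra=-3c\,g(\Chi X,Y),$$
as required. \fin

\subsection{Spinorial characterization of hypersurfaces of $\CM$}

\begin{thm}[Nakad and Roth \cite{NR}]\label{complex}
Let $M^3$ be as above and simply connected. Let $E$ be symmetric of trace $3H$ and satisfy the Gauss equation or the Codazzi equation for $\CM$. The following are equivalent:
\begin{enumerate}
\item $M$ has an isometric immersion into $\CM$ with shape operator $E$, along which $J=\Chi+\eta(\cdot)\nu$.
\item Some $\spinc$ structure on $M$ carries a non-trivial spinor satisfying \eqref{killingCM} and \eqref{auxCM}.
\item Some $\spinc$ structure on $M$ carries a non-trivial spinor of constant norm satisfying $D\varphi=\frac32H\varphi$ and \eqref{auxCM}, with $2\ell^\varphi=E$.
\end{enumerate}
\end{thm}

\noindent As in Remark \ref{reading}, the identification $E=2\ell^\varphi$ is made in \cite{NR} within the proof.\medskip

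\pf An immersion identifies $(V,J,\nabla^E)$ with $F^*T\CM$. Then $\nabla^EJ=0$ and $\Delta=0$, and Lemma \ref{keyCM} gives $1\Rightarrow2$.

Assume Statement 2. By the same lemma, $\nabla^EJ=0$ and $\Delta(X,Y)=l_a$ for some tangent vector $a$. Since $l_a\nu=a$ and $\la l_aZ,Z'\ra=g(a\times Z,Z')$, either of the Codazzi and Gauss equations forces $a=0$. Also $\nabla^E_XY-\nabla^E_YX=[X,Y]$, because $E$ is symmetric. Proposition \ref{cartan}, applied with unitary frames, gives Statement 1.

Finally, a solution of \eqref{killingCM} has constant norm. By (A), any unit spinor satisfies $\nabla_X\varphi=-\frac12AX\bullet\varphi$ for a unique endomorphism $A$, and then
$$D\varphi=\frac{\tr A}2\,\varphi-\frac12\Big(\sum_je_j\times Ae_j\Big)\bullet\varphi.$$
This equals $\frac32H\varphi$ exactly when $A$ is symmetric of trace $3H$, in which case $A=2\ell^\varphi$. Hence $2\Leftrightarrow3$. \fin

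\end{document}
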